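\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\kb}{{\overline k}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Curves of genus 2 with automorphism group $D_8$ or $D_{12}$\\
by means of quadratic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Cardona and Quer classified the curves of genus 2 with geometric automorphism group
$D_8$ or $D_{12}$ over a perfect field $k$ whose characteristic does not divide the order of the group.
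Their proof enumerates the Galois structures on each group and studies their realizations by matrices.

We give a shorter proof, which treats the groups $D_{4m}$, $m=2,3$, together.
A quadratic covariant of the sextic is proportional to the norm form of a quadratic algebra $L$,
and in terms of $L$ the curve is
$$Y^2=d\,\bigl(N(\xi)^3+N(\xi)^{3-m}\Tr(a\xi^{2m})\bigr),\qquad a\in L^*,\quad d\in k^*.$$
An isomorphism preserves the covariant up to a scalar,
so it is an isomorphism of algebras followed by a multiplication.
This determines the $k$-isomorphism classes.

The two generic equations of Cardona and Quer are the expansions of this formula.
We also deduce their description of the twists by the Galois action on the automorphisms,
and their criteria in terms of fields of definition.
\end{abstract}

\section{Preliminaries on curves of genus 2 and quadratic algebras}

We fix $m\in\{2,3\}$ and a perfect field $k$ whose characteristic does not divide $2m$.
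We write $G_k=\Gal(\kb/k)$, and $D_{4m}$ for the dihedral group of order $4m$.
The group $\Aut(C)$ is always taken over $\kb$, and it is a $G_k$-group.

We need only the following standard facts about curves (see \cite[Chapter 1]{CF}).
The curves of genus 2 over $k$ are the curves $C_F:Y^2=F(X,1)$,
where $F\in k[X,Z]$ is a sextic form without repeated factors.
For $M=(m_{ij})\in\GL_2(\kb)$ put
$$F|M=(\det M)^{-2}\,F\circ M.$$
The isomorphisms $C_{F'}\to C_F$ correspond bijectively to the matrices $M$ with $F|M=F'$, through
$$(X,Y)\longmapsto\left(\frac{m_{11}X+m_{12}}{m_{21}X+m_{22}},\
  \frac{(\det M)\,Y}{(m_{21}X+m_{22})^3}\right),$$
and this correspondence respects composition and the Galois action.
Note that $F|(cM)=c^2\,F|M$ for $c\in\kb^*$.

\paragraph{Quadratic algebras.}
By a \emph{quadratic algebra} we mean $L=k[\theta]/(\theta^2-\delta)$ with $\delta\in k^*$,
possibly a square.
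It has a conjugation $\bar\theta=-\theta$, a norm $N\xi=\xi\bar\xi$ and a trace $\Tr\xi=\xi+\bar\xi$.
Every element of $L$ of norm 1 is $\lambda/\bar\lambda$ for some $\lambda\in L^*$:
this is Hilbert's Theorem 90 if $L$ is a field, and it is obvious if $L\simeq k\times k$.

We identify $(X,Z)\in\kb^2$ with $\xi=X+Z\theta\in L_\kb=L\otimes_k\kb$.
The group $G_k$ acts on the coefficients $X,Z$ and fixes $\theta$. The coordinates
\begin{equation}\label{xy}
x=X+Z\sqrt\delta,\qquad y=X-Z\sqrt\delta
\end{equation}
identify $L_\kb$ with $\kb\times\kb$.
Conjugation becomes the exchange of $x$ and $y$, and $N\xi=xy$.
In particular the group $T=\{\rho\in L_\kb:N\rho=1\}$ is isomorphic to $\kb^*$.

\paragraph{Twists.}
If $C,C'$ are defined over $k$ and $\phi:C'\to C$ is a $\kb$-isomorphism,
then $C'$ is the \emph{twist} of $C$ by the cocycle $\sigma\mapsto{}^\sigma\phi\circ\phi^{-1}$.
The \emph{hyperelliptic twists} of $C_F$ are the curves $k$-isomorphic to some $C_{dF}$, $d\in k^*$.
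Passing to such a twist multiplies the cocycle by the character $G_k\to\{\pm1\}$ of $k(\sqrt d)$.

Our aim is the classification of the curves $C/k$ with $\Aut(C)\simeq D_{4m}$,
due to Cardona and Quer \cite[Section 4]{CQ}; we cite by the numbering of their 2002 preprint.
It is stated in full in Section 4 below.
Their proof lists the eight types of Galois structure on $D_8$ and the ten on $D_{12}$,
and finds normal forms for the Galois-stable copies of each group in $\GL_2(\kb)$.
It then exhibits two families of equations and checks them by computing their invariants.
We work with the sextic first. The equations and the matrices then come out of the argument,
and no list of types is needed.

We know of no other proof of the whole classification.
Curves with a dihedral action defined over the ground field are studied in \cite{Arul,BHSV},
and \cite{LL} gives an algorithm for the equation of the twist by a given cocycle.
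No result of these papers, or of \cite{CQ}, is used here.
We do not discuss the applications to $\Q$-curves in \cite[Section 5]{CQ},
or the Brauer obstructions on which they rely.

\section{Normal forms over an algebraically closed field}

The classification over $\kb$ goes back to Clebsch, Bolza and Igusa \cite{Clebsch,Bolza,Igusa}.
We reprove the part that we need, which concerns the forms
\begin{equation}\label{normal}
F=(xy)^{3-m}\,(a_1x^{2m}+b\,x^my^m+a_2y^{2m}).
\end{equation}
Such a form has no repeated factor exactly when $a_1a_2(b^2-4a_1a_2)\neq0$.

Our tool is the first quadratic covariant of Clebsch, which also enters Mestre's construction
\cite{Mestre}; we scale it so that it survives in characteristics 3 and 5.
The use of a covariant of small order to control isomorphisms is the method of
Lercier, Ritzenthaler and Sijsling \cite{LRS1}.
In \cite{LRS2} they study descent by means of diagonal and antidiagonal matrices and norm equations,
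for curves with cyclic reduced automorphism group.

\begin{lemma}\label{covariant}
To every binary sextic $F$ one can attach a binary quadratic form $q(F)$,
whose coefficients are cubic forms over $\Z[1/2]$ in those of $F$,
so that $q(F\circ M)=(\det M)^8\,q(F)\circ M$ and so that, for the form \eqref{normal},
$$q(F)=\begin{cases} b\,(9b^2-100a_1a_2)\,xy,& m=2,\\
                     9b\,(b^2+50a_1a_2)\,xy,& m=3.\end{cases}$$
\end{lemma}

\begin{proof}
For the generic sextic $F=\sum f_ix^{6-i}y^i$ over $\Q$, put
$$J=\frac{F_{xxxx}F_{yyyy}-4F_{xxxy}F_{xyyy}+3F_{xxyy}^2}{864},\qquad
  q(F)=\frac1{12}\,J(\partial_y,-\partial_x)F.$$
These are constant multiples of the transvectants $(F,F)_4$ and $(J,F)_4$,
so the transformation law holds over $\Q$. We have
\begin{align*}
F_{xxxx}&=360f_0x^2+120f_1xy+24f_2y^2,\\
F_{xxxy}&=60f_1x^2+48f_2xy+18f_3y^2,\\
F_{xxyy}&=24f_2x^2+36f_3xy+24f_4y^2,
\end{align*}
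and hence
\begin{align*}
J={}&(10f_0f_4-5f_1f_3+2f_2^2)\,x^4+(50f_0f_5-10f_1f_4+2f_2f_3)\,x^3y\\
    &+(150f_0f_6-6f_2f_4+3f_3^2)\,x^2y^2+\cdots.
\end{align*}
The remaining derivatives and terms follow from the symmetry
$x\leftrightarrow y$, $f_i\leftrightarrow f_{6-i}$.
Thus $J$ is integral and all fourth derivatives of $F$ are divisible by 6.
So $q$ is defined over $\Z[1/2]$, and the transformation law, being a polynomial identity,
holds in every characteristic other than 2.

For the form \eqref{normal} we get $J=-5a_1bx^4+3b^2x^2y^2-5a_2by^4$ if $m=2$,
and $J=3(b^2+50a_1a_2)x^2y^2$ if $m=3$.
Substituting the derivatives above gives the stated values.
\end{proof}

\begin{definition}
An element $t\in\kb$ is \emph{admissible} if $t(1-4t)(9-100t)\neq0$ in the case $m=2$,
and if $t(1-4t)(1+50t)\neq0$ in the case $m=3$.
\end{definition}

The values $9/100$ and $-1/50$ are not excluded in the preprint version of \cite{CQ}.
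They must be, and they are excluded in the journal version, as quoted in \cite[Section 4]{FL}.

\begin{proposition}\label{geometric}
One has $\Aut(C_F)\simeq D_{4m}$ if and only if, in suitable linear coordinates over $\kb$,
the sextic $F$ has the form \eqref{normal} with $b\neq0$ and $t=a_1a_2/b^2$ admissible.
In such coordinates $q(F)$ is a nonzero multiple of $xy$, and the automorphisms are
\begin{equation}\label{automorphisms}
\begin{aligned}
(x,y)&\mapsto(\zeta x,\zeta^{-1}y),&\qquad \zeta^{2m}&=1,\\
(x,y)&\mapsto(\rho y,\rho^{-1}x),&\qquad \rho^{2m}&=a_2/a_1.
\end{aligned}
\end{equation}
Two such curves are $\kb$-isomorphic if and only if they have the same $t$.
\end{proposition}

\begin{proof}
On the forms \eqref{normal}, the exchange of $x$ and $y$ interchanges $a_1$ and $a_2$,
and $F\mapsto F|\diag(\lambda_1,\lambda_2)$ acts by
\begin{equation}\label{diagonal}
(a_1,b,a_2)\longmapsto\lambda_1\lambda_2\,
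\bigl((\lambda_1/\lambda_2)^ma_1,\ b,\ (\lambda_2/\lambda_1)^ma_2\bigr).
\end{equation}
When $a_1b\neq0$, these operations preserve $t$ and can bring $(a_1,b,a_2)$ to $(1,1,t)$.

If $b\neq0$ and $t$ is admissible, then $q(F)$ is a nonzero multiple of $xy$
by Lemma \ref{covariant}.
Every isomorphism between two such curves is therefore diagonal or antidiagonal.
By \eqref{diagonal}, $t$ is a complete invariant,
and the automorphisms are the maps \eqref{automorphisms}, which form a group $D_{4m}$.

Conversely, let $\Aut(C_F)\simeq D_{4m}$ and take an element $V$ of order $2m$.
It is diagonalizable, it is conjugate to its inverse, and $V^2\neq1$.
So in suitable coordinates $V=\diag(\zeta,\zeta^{-1})$ with $\zeta$ of order $2m$.
It fixes $F$ and multiplies $x^{3+j}y^{3-j}$ by $\zeta^{2j}$.
Hence only $j=0,\pm m$ occur, and $F$ has the form \eqref{normal},
with $a_1a_2(b^2-4a_1a_2)\neq0$.
The $4m$ maps \eqref{automorphisms} are automorphisms, so there are no others.

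Any $M$ with $F\circ M$ proportional to $F$ can be rescaled to an automorphism,
and must therefore be proportional to one of the maps \eqref{automorphisms}.
This rules out the three remaining cases:
\begin{itemize}
\item If $b=0$, then $F(\zeta x,y)=\zeta^{3-m}F$. But $\zeta^m=-1$, while the ratio of the entries
  of a diagonal matrix in \eqref{automorphisms} is an $m$-th root of unity.
\item If $m=2$ and $100t=9$, by \eqref{diagonal} we may take $F=xy(x^2-y^2)(x^2-9y^2)$.
  Then $F(x+3y,x-y)=-64F$.
\item If $m=3$ and $50t=-1$, we may take $F=x^6-20x^3y^3-8y^6$.
  Then $F(x+2y,x-y)=-27F$.\qedhere
\end{itemize}
\end{proof}

The curve with invariant $t$ is $\kb$-isomorphic to $Y^2=X^5+X^3+tX$ if $m=2$,
and to $Y^2=X^6+X^3+t$ if $m=3$. Thus $t$ is the \emph{absolute invariant} of \cite{CQ}.

\section{Models over $k$ and their Galois structures}

Classically, a binary cubic form is written as $\Tr(a\xi^3)$
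on the quadratic algebra defined by its Hessian
(see \cite{Bhargava} for a modern version over $\Z$).
We do the same for our sextics, with $q(F)$ in place of the Hessian.

\begin{definition}
Let $L$ be a quadratic algebra, let $a\in L$ have admissible norm, and let $d\in k^*$.
We write $C(L,a,d)$ for the curve with sextic $dF_a$, where
$$F_a(\xi)=N(\xi)^3+N(\xi)^{3-m}\Tr(a\xi^{2m}).$$
\end{definition}

In the coordinates \eqref{xy}, $F_a$ is the form \eqref{normal} with $b=1$ and $(a_1,a_2)=a$.
So $C(L,a,d)$ has automorphism group $D_{4m}$ and absolute invariant $N(a)$,
and $q(dF_a)$ is a nonzero multiple of $N$.
Formula \eqref{diagonal} says that multiplication by $\lambda\in L_\kb^*$ acts by
\begin{equation}\label{multiplication}
F_a|\lambda=N(\lambda)\,F_{a(\lambda/\bar\lambda)^m}.
\end{equation}

\begin{theorem}\label{models}
Every curve $C/k$ of genus 2 with $\Aut(C)\simeq D_{4m}$ is $k$-isomorphic to some $C(L,a,d)$.
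The curves $C(L,a,d)$ and $C(L',a',d')$ are $k$-isomorphic if and only if there are
an isomorphism of $k$-algebras $\varphi:L'\to L$ and an element $\lambda\in L^*$ with
$$\varphi(a')=a\,(\lambda/\bar\lambda)^m,\qquad d'=d\,N(\lambda).$$
\end{theorem}

\begin{proof}
Let $C=C_F$. The form $q(F)$ has coefficients in $k$,
and it is nondegenerate by Proposition \ref{geometric}.
After a change of variables over $k$, it is a multiple of $X^2-\delta Z^2$,
the norm form of a quadratic algebra $L$.
The coordinates of Proposition \ref{geometric} are the linear factors of $q(F)$,
so they agree with \eqref{xy} up to order and scalars.
Hence $F$ is a $\kb$-linear combination of
$$N(\xi)^3,\qquad N(\xi)^{3-m}\Tr(\xi^{2m}),\qquad N(\xi)^{3-m}\Tr(\theta\xi^{2m}),$$
with nonzero first coefficient.
These three forms are linearly independent and defined over $k$.
So the coefficients lie in $k$, and $F=dF_a$ for unique $d\in k^*$ and $a\in L$.
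The norm of $a$ is the absolute invariant of $C$, which is admissible.

An isomorphism of algebras $\varphi:L'\to L$ satisfies $F_{\varphi(a')}\circ\varphi=F_{a'}$.
With $e=\det\varphi\in k^*$, this reads $F_{\varphi(a')}|(e\varphi)=F_{a'}$.
By \eqref{multiplication}, the two stated conditions therefore say exactly that
$\xi\mapsto\lambda e\varphi(\xi)$ is an isomorphism $C(L',a',d')\to C(L,a,d)$.

It remains to see that every $k$-isomorphism $M$, viewed as a linear map $L'\to L$, has this shape.
By Lemma \ref{covariant}, $M$ multiplies norms by a nonzero constant.
So $M(1)$ is invertible, and $\varphi=M(1)^{-1}M$ preserves the norm and the element 1.
It then preserves $\Tr\xi=N(\xi+1)-N\xi-1$ as well.
Hence $\varphi(\theta')^2=\delta'$, and $\varphi$ is an isomorphism of algebras.
\end{proof}

\paragraph{Explicit equations.}
Put $u=N(a)$. We name the coordinates of the pair $(L,a)$ by $v\in k^*$ and $z,s\in k$, as follows;
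the last column restates $N(a)=u$.
\begin{equation}\label{parameters}
\begin{array}{llll}
m=2:\quad&\delta=-v,  &\quad a=u(z+s\theta), &\quad 1-z^2u=s^2uv,\\[2pt]
m=3:     &\delta=-v/3,&\quad a=(z+3s\theta)/u,&\quad u^3-z^2=3s^2v.
\end{array}
\end{equation}
For $m=2$, the binomial theorem gives
$$\Tr\bigl(a(X+\theta)^4\bigr)=2uz(X^4-6vX^2+v^2)-8suv(X^3-vX).$$
Since $N(X+\theta)=X^2+v$, the curve $C(L,\pm a,1)$ is
\begin{align*}
C^{(8)}_{u,v,z,\pm}:\quad Y^2={}&(1\pm2uz)X^6\mp8suvX^5+v(3\mp10uz)X^4\\
 &+v^2(3\mp10uz)X^2\pm8suv^3X+v^3(1\pm2uz).
\end{align*}
For $m=3$, it gives
\begin{align*}
27u\Tr\bigl(a(X+\theta)^6\bigr)={}&2z(27X^6-135vX^4+45v^2X^2-v^3)\\
 &-36sv(9X^5-10vX^3+v^2X).
\end{align*}
Adding $u(3X^2+v)^3$, we find that $C(L,a,27u)$ is
\begin{align*}
C^{(12)}_{u,v,z}:\quad Y^2={}&27(u+2z)X^6-324svX^5+27v(u-10z)X^4+360sv^2X^3\\
 &+9v^2(u+10z)X^2-36sv^3X+v^3(u-2z).
\end{align*}
These are the equations of \cite[Definition 4.2]{CQ}.
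Changing the sign of $s$ replaces $a$ by $\bar a$, which does not change the $k$-isomorphism class.

\paragraph{The Galois action on the automorphisms.}
By \eqref{automorphisms}, the group $A=\Aut(C(L,a,d))$ consists of
the \emph{rotations} $\xi\mapsto\zeta\xi$, with $\zeta\in T$ and $\zeta^{2m}=1$,
and the \emph{reflections} $U_\rho:\xi\mapsto\rho\bar\xi$, with $\rho\in T$ and $\rho^{2m}=\bar a/a$.
Since $\bar a/a$ is the square of $\bar a/\sqrt u\in T$, the last condition is
\begin{equation}\label{reflections}
\rho^m=\pm\,\bar a/\sqrt u.
\end{equation}
The rotation and the reflection attached to an element $\alpha+\beta\theta$ have matrices
$\left(\begin{smallmatrix}\alpha&\delta\beta\\ \beta&\alpha\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}\alpha&-\delta\beta\\ \beta&-\alpha\end{smallmatrix}\right)$.
Clearly $\zeta U_\rho=U_{\zeta\rho}$ and ${}^\sigma U_\rho=U_{{}^\sigma\!\rho}$.
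The rotations form the only cyclic subgroup of order $2m$, which is generated by
$$V=\frac{\theta}{\sqrt v}\quad(m=2),\qquad
  V=\frac12\Bigl(1+\frac{3\theta}{\sqrt v}\Bigr)\quad(m=3).$$
An element of $G_k$ fixes $V$ if it fixes $\sqrt v$, and inverts $V$ otherwise.

The \emph{field of definition} of a Galois action is the fixed field of its kernel.
Let $K$ be the field of definition of the action on $A$ if $m=2$,
and of the action on the three pairs $\{\pm U_\rho\}$ if $m=3$.
In the second case $K$ is the field called $K_3$ in \cite{CQ}.

\begin{lemma}\label{fields}
If $m=2$, then
$$K=k\Bigl(\sqrt v,\sqrt{\tfrac{1+z\sqrt u}2},\sqrt{\tfrac{1-z\sqrt u}2}\Bigr).$$
If $m=3$, then $K=k(\sqrt v,\alpha)$ for any root $\alpha$ of $X^3-\frac{3u}4X-\frac z4$,
and the field of definition of the action on $A$ is $K(\sqrt u)$.
\end{lemma}

\begin{proof}
Let $m=2$, and choose $\rho=\alpha+\beta\theta\in T$ with $\rho^2=\bar a/\sqrt u$.
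Since $V$ and $U_\rho$ generate $A$, we have $K=k(\sqrt v,\alpha,\beta)$.
The claim follows from $\alpha^2+v\beta^2=1$ and $\alpha^2-v\beta^2=z\sqrt u$.

Let $m=3$. By \eqref{reflections}, the pairs $\pm\rho$ are the pairs $\pm\gamma/\sqrt u$,
where $\gamma\in L_\kb$ runs over the three solutions of
\begin{equation}\label{gamma}
N\gamma=u,\qquad\gamma^3=z-3s\theta.
\end{equation}
If $\gamma=\alpha+\beta\theta$ is one solution, the others are $V^2\gamma$ and $V^4\gamma$.
So $K=k(\sqrt v,\alpha,\beta)$, and the action on $A$ has field of definition $K(\sqrt u)$.

For any $\gamma=\alpha+\beta\theta$ of norm $u$, the relation $\gamma^2=2\alpha\gamma-u$ gives
$$\gamma^3=(4\alpha^3-3u\alpha)+(4\alpha^2-u)\beta\,\theta.$$
Thus for a solution of \eqref{gamma}, $\alpha$ is a root of the cubic and $(4\alpha^2-u)\beta=-3s$.
If $4\alpha^2\neq u$, then $\beta\in k(\alpha)$.
If $4\alpha^2=u$, then $N\gamma=u$ gives $v\beta^2=9\alpha^2$.
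In both cases $K=k(\sqrt v,\alpha)$.
Finally, every root $\alpha$ occurs. Indeed, choose $\beta$ so that $N\gamma=u$.
Then $\gamma^3$ has trace $2z$ and norm $u^3$, so it equals $z\pm3s\theta$,
and we can adjust the sign of $\beta$.
\end{proof}

From now on, primes denote the objects attached to a second curve $C(L',a',d')$.

\begin{lemma}\label{structures}
Suppose that $u=u'$. Then $A\simeq A'$ as $G_k$-groups if and only if
$k(\sqrt v)=k(\sqrt{v'})$ and $K=K'$.
\end{lemma}

\begin{proof}
The fields $k(\sqrt v)$ and $K$ depend only on the $G_k$-group, so the conditions are necessary.

Assume that they hold. Fix a reflection $U$, and number the reflections $V^jU$ by $j\in\Z/2m\Z$.
This identifies $\Aut(A)$ with the group $\Gamma$ of maps $j\mapsto\varepsilon j+c$,
$\varepsilon=\pm1$.
Doing the same for $A'$, we obtain two homomorphisms $r,r':G_k\to\Gamma$,
and we must show that they are conjugate.
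For $r(\sigma)$, we have $\varepsilon=1$ exactly when $\sigma$ fixes $\sqrt v$.
By \eqref{reflections} and $V^m=-1$, the class $c$ is even exactly when $\sigma$ fixes $\sqrt u$.
So $r$ and $r'$ have the same $\varepsilon$ and the same $c$ modulo 2.

If $m=2$, then $\Gamma\simeq D_8$, and we have shown that $r$ and $r'$ agree modulo its center $\Gamma_0$.
Thus $r'=\chi r$ for a homomorphism $\chi:G_k\to\Gamma_0$.
Since $\Gamma_0$ has order 2 and $\ker r=\ker r'$, the map $\chi$ is trivial on $r^{-1}(\Gamma_0)$.
It therefore factors through a subgroup of $\Gamma/\Gamma_0\simeq(\Z/2\Z)^2$,
and it extends to a homomorphism $\Gamma/\Gamma_0\to\Gamma_0$.
The four such homomorphisms are the maps $h\mapsto ghg^{-1}h^{-1}$, $g\in\Gamma/\Gamma_0$.
Hence $r'=grg^{-1}$ for some $g$.

If $m=3$, reduction of $j$ modulo 2 and 3 gives $\Gamma\simeq\Z/2\Z\times S_3$.
The first components of $r$ and $r'$ are equal.
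The second components are the actions on the pairs $\{\pm U_\rho\}$, so they have the same kernel.
They are then conjugate,
because every isomorphism between two subgroups of $S_3$ is a conjugation in $S_3$.
\end{proof}

\section{Classification of the twists}

We first decide which hyperelliptic twists are trivial,
and then classify the curves up to hyperelliptic twist.
The first result is \cite[Proposition 4.1]{CQ}.

\begin{proposition}\label{trivial}
Let $C_F=C(L,a,d)$, and let $\Delta\subseteq k^*/k^{*2}$ be the group of classes $e$
such that $C_{eF}$ is $k$-isomorphic to $C_F$.
\begin{enumerate}
\item Let $m=2$. If $u$ is not a square, then $\Delta=\langle v\rangle$.
  If $u$ is a square, then $K=k(\sqrt v,\sqrt w)$ for some $w\in k^*$,
  and $\Delta=\langle v,w\rangle$.
\item Let $m=3$. Then $\Delta=\langle u\rangle$ if $3\nmid[K:k]$, and $\Delta$ is trivial otherwise.
\end{enumerate}
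\end{proposition}

\begin{proof}
The equation $F|M=eF$ means that $M/\sqrt e\in A$.
So $e\in\Delta$ exactly when $\sqrt e\,\zeta\in L$ for a rotation $\zeta$,
or $\sqrt e\,\rho\in L$ for a reflection $U_\rho$.
In the second case \eqref{reflections} shows that $e^m/u$ is a square.

Let $m=2$. The rotations $\pm1,\pm V$ give the classes $1,v$,
and the reflections give nothing unless $u$ is a square.
If it is, then $\rho^2\in L$, so ${}^\sigma\!\rho=\pm\rho$ for all $\sigma$.
Hence $\sqrt w\,\rho\in L$ for some $w\in k^*$, and $K=k(\sqrt v,\sqrt w)$.
The elements $\pm\rho,\pm V\rho$ give the classes $w,vw$.

Let $m=3$. The rotations have trace in $k^*$, so they give only the class 1.
The reflections can give only the class $u$, and they do so exactly when \eqref{gamma}
has a solution in $L$.
This means that $\Gal(K/k)\subseteq S_3$ has a fixed point, that is, that $3\nmid[K:k]$.
\end{proof}

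\paragraph{Classification up to hyperelliptic twist.}
The following theorem covers both groups.

\begin{theorem}\label{main}
For $C=C(L,a,d)$ and $C'=C(L',a',d')$, the following are equivalent:
\begin{enumerate}
\item[(i)] $C'$ is a hyperelliptic twist of $C$, or $m=2$ and $C'$ is a hyperelliptic twist
  of $C(L,-a,d)$;
\item[(ii)] $C$ and $C'$ are $\kb$-isomorphic, and $A\simeq A'$ as $G_k$-groups;
\item[(iii)] $u=u'$, $k(\sqrt v)=k(\sqrt{v'})$ and $K=K'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{geometric} and Lemma \ref{structures} show that (ii) and (iii) are equivalent.
Neither $u$ nor the matrix group $A$ depends on $d$ or on the sign of $a$, so (i) implies (ii).

Assume (ii). Then $k(\sqrt v)=k(\sqrt{v'})$, so $L'\simeq L$,
and by Theorem \ref{models} we may suppose that $L'=L$.
Let $f:A\to A'$ be an isomorphism of $G_k$-groups.
Since $2m$ is 4 or 6, we have $f(V)=V^{\pm1}$.
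The map $\xi\mapsto\bar\xi$ is a $k$-isomorphism between $C'$ and $C(L,\bar a',d')$ that inverts $V$,
so we may suppose that $f(V)=V$.
Then $f(U_\rho)=U_{\mu\rho}$ for some $\mu\in T$ independent of $\rho$.
As $f$ commutes with $G_k$, the element $\mu$ is fixed by $G_k$, so $\mu\in L$.
Comparing \eqref{reflections} for $\rho$ and for $\mu\rho$ gives
$$a'=\pm\,\bar\mu^{\,m}a.$$
If $m=3$, the sign can be absorbed into $\mu$.
Write $\bar\mu=\lambda/\bar\lambda$ with $\lambda\in L^*$.
By \eqref{multiplication}, $C'$ is $k$-isomorphic to $C(L,\pm a,d'/N\lambda)$, which proves (i).
\end{proof}

\paragraph{The $D_8$ case.}
It remains to interpret the change of sign (compare \cite[Lemma 3.7 and Proposition 4.4]{CQ}).
Put $\Xi_\sigma=1$ if $\sigma$ fixes $\sqrt v$, and $\Xi_\sigma=V$ otherwise.

\begin{proposition}\label{sign}
Let $m=2$. The curve $C(L,-a,2d)$ is the twist of $C(L,a,d)$ by $\Xi$.
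It is a hyperelliptic twist of $C(L,a,d)$ if and only if $v$ or $uv$ is a square in $k$.
\end{proposition}

\begin{proof}
The element $\lambda=1-V$ has norm 2, and $\bar\lambda=1+V=V\lambda$.
So $F_a|\lambda=2F_{-a}$ by \eqref{multiplication}, and ${}^\sigma\lambda\cdot\lambda^{-1}=\Xi_\sigma$.

By Theorem \ref{models}, the twist is hyperelliptic exactly when
$\mu^2a=-a$ or $\mu^2a=-\bar a$ for some $\mu\in L$ of norm 1.
These equations say that $\mu$, respectively $\mu a$, has trace zero.
So the condition is that $L$ contain an element of trace zero and norm $1$ or $u$.
The elements of trace zero are the $e\theta$ with $e\in k$, and their norms are $e^2v$.
\end{proof}

We obtain \cite[Theorem 4.5 and Corollary 4.6]{CQ}.
In both corollaries below, $u\in k$ is admissible and $v,z,s$ satisfy \eqref{parameters}.

\begin{corollary}\label{D8}
Let $k$ be a perfect field of characteristic other than 2.
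\begin{enumerate}
\item The curves $C/k$ of genus 2 with $\Aut(C)\simeq D_8$ are exactly the hyperelliptic twists
  of the curves $C^{(8)}_{u,v,z,\pm}$, and $u$ is their absolute invariant.
\item If two of them are $\kb$-isomorphic and have isomorphic $G_k$-groups of automorphisms,
  then one is the twist of the other by $\chi$ or by $\chi\Xi$,
  for a character $\chi:G_k\to\{\pm1\}$.
\item The unordered pairs $C^{(8)}_{u,v,z,\pm}$ and $C^{(8)}_{u',v',z',\pm}$ agree
  up to hyperelliptic twists if and only if $u=u'$, $k(\sqrt v)=k(\sqrt{v'})$ and
  $$k\Bigl(\sqrt v,\sqrt{\tfrac{1\pm z\sqrt u}2}\Bigr)=
    k\Bigl(\sqrt{v'},\sqrt{\tfrac{1\pm z'\sqrt{u'}}2}\Bigr),$$
  where the radicals with both signs are adjoined.
\end{enumerate}
\end{corollary}

\begin{proof}
Part 1 is Theorem \ref{models} in the coordinates \eqref{parameters}.
Part 2 is the implication (ii)$\Rightarrow$(i) of Theorem \ref{main},
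together with Proposition \ref{sign}.
Part 3 is the equivalence of (i) and (iii), applied to each member of each pair,
with $K$ given by Lemma \ref{fields}.
\end{proof}

\paragraph{The $D_{12}$ case.}
Here there is no sign, and we obtain \cite[Theorem 4.7 and Corollary 4.8]{CQ}.

\begin{corollary}\label{D12}
Let $k$ be a perfect field of characteristic other than 2 and 3.
\begin{enumerate}
\item The curves $C/k$ of genus 2 with $\Aut(C)\simeq D_{12}$ are exactly the hyperelliptic twists
  of the curves $C^{(12)}_{u,v,z}$, and $u$ is their absolute invariant.
\item If two of them are $\kb$-isomorphic and have isomorphic $G_k$-groups of automorphisms,
  then they are hyperelliptic twists of each other.
\item The curves $C^{(12)}_{u,v,z}$ and $C^{(12)}_{u',v',z'}$ are hyperelliptic twists of each other
  if and only if $u=u'$, $k(\sqrt v)=k(\sqrt{v'})$ and $k(\sqrt v,\alpha)=k(\sqrt{v'},\alpha')$,
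  where $\alpha$ and $\alpha'$ are any roots of
  $X^3-\frac{3u}4X-\frac z4$ and $X^3-\frac{3u'}4X-\frac{z'}4$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part 1 is Theorem \ref{models} in the coordinates \eqref{parameters}.
Parts 2 and 3 are Theorem \ref{main}, with $K$ given by Lemma \ref{fields}.
\end{proof}

\end{document}
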